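\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{Ann}

\title{Detaching embedded points by counting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which embedded points can be pulled off a fixed subscheme
$X \subset \mathbb P^N$? Chen and Nollet showed by a case analysis that
those of multiplicity at most 3 can, provided that $X$ is a local complete
intersection of codimension 2. We give a short, self-contained proof by one
dimension count for pairs of commuting matrices. The same count detaches
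embedded points of any multiplicity whose defining module lives on a smooth
surface. Combined with a theorem of Ngo and \v Sivic, it raises the bound
from 3 to 6 for curves in $\mathbb P^3$, which yields further irreducible
Hilbert schemes.
\end{abstract}

\maketitle

\section{Introduction}

A Hilbert scheme of curves usually contains many subschemes with embedded
points, and to list its irreducible components one must decide which of
them are degenerations of simpler subschemes. In the classical case of
$\Hilb^{3z+1}(\mathbb P^3)$, studied by Piene and Schlessinger \cite{PS},
an embedded point on a plane cubic can always be moved off the curve.
Chen and Nollet \cite{CN} asked how general this behavior is.

Let $X \subset Y \subset \mathbb P^N$ be closed subschemes for which the
sheaf $K$ in the exact sequence
\begin{equation}\label{standard}
0 \to \I_Y \to \I_X \stackrel{\varphi}{\to} K \to 0
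\end{equation}
has finite length $n$. The length of the stalk $K_p$ is the
{\it multiplicity} of the point added at $p$. We call $Y$, or the quotient
$\varphi$, {\it detachable} if $Y$ is a flat limit of schemes
$X \cup \{p_1,\dots,p_n\}$, where $X$ stays fixed and the $p_i$ are distinct
reduced points outside $X$.

\begin{ques}
Which conditions on $X$ and $K$ force $Y$ to be detachable?
\end{ques}

For $X = \emptyset$ this is the problem of smoothing finite schemes, which is
always possible on a smooth surface \cite{F} but not in $\mathbb P^3$
\cite{I}. The main theorem of Chen and Nollet \cite[Theorem 1.3]{CN} gives
an answer in codimension two.

\begin{thm}[Chen--Nollet]\label{main}
Suppose that $X$ is a codimension two local complete intersection in
$\mathbb P^N$ and that every stalk of $K$ has length at most $3$.
Then $Y$ is detachable.
\end{thm}

Their proof, the only earlier one known to us, treats multiplicity one by
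blowing up $X$. It then sorts the modules of lengths two and three into seven
types, which are deformed by four different constructions. The purpose of
this note is to give a proof that needs neither the classification nor the
constructions.

Say that $K$ is {\it planar} if the ring $\cO_{\mathbb P^N,p}/\ann K_p$ has
embedding dimension at most two at each point $p$ of its support. This is a
condition on $K$ alone; the schemes $X$ and $Y$ may have any embedding
dimension. Modules of length at most three are planar
(Proposition \ref{three}), and this is the only use we make of the bound on
multiplicities. Thus Theorem \ref{main} is a special case of the following.

\begin{thm}\label{planar}
Suppose that $X$ is a codimension two local complete intersection in
$\mathbb P^N$ and that $K$ is planar, of any length. Then $Y$ is detachable.
\end{thm}

The idea is as follows. Write $\I_X=(f,g)$ locally and regard $K$ as the
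space $k^n$ with commuting matrices acting on it. Hold the vectors
$u=\varphi(f)$ and $v=\varphi(g)$ fixed, and move the matrices. The module
remains a quotient of $\I_X$ as long as $gu=fv$, which is $n$ conditions.
To remain concentrated at a single point of $X$ is at least $n+1$ conditions.
So the support can be made to break up or to leave $X$, and induction on $n$
finishes the proof.

\begin{rmk}
(a) Deforming the pair $(\varphi,K)$ subject to the Koszul relation is the
approach of \cite{CN}. What we add is to impose that relation on a variety
of matrices, where a dimension count produces the deformation.

(b) The tools are standard. For the description of finite length modules by
commuting matrices, see \cite{Nak,JS}. Comparing the number of equations with
the dimension of a bad locus is a familiar way to prove irreducibility,
used for instance by Ellingsrud and Lehn \cite{EL} for Quot schemes of vector
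bundles on surfaces. In that setting Stark \cite{S} cuts out one Quot scheme
inside another by a section of a tautological bundle, and our equation
$gu=fv$ is of the same kind. For recent related work on length two quotients
of a sheaf on $\mathbb P^3$ that is not locally free, see \cite{ABJR}.

(c) Theorem \ref{planar} becomes false in codimension three, and also without
the planarity hypothesis, by \cite[Examples 3.6 and 3.9]{CN}.
\end{rmk}

For space curves the count can also be made with triples of matrices.
A theorem of Ngo and \v Sivic \cite{NS}, which is not needed for the results
above, then gives:

\begin{thm}\label{six}
Suppose that $X \subset \mathbb P^3$ is a local complete intersection curve
and that every stalk of $K$ has length at most $6$. Then $Y$ is detachable.
\end{thm}

Section 2 contains the linear algebra, and section 3 proves Theorems
\ref{main} and \ref{planar}. In section 4 we prove Theorem \ref{six} and
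apply it to Hilbert schemes of curves of high genus. The ground field $k$ is
algebraically closed, and its characteristic plays no role.

\section{Counting commuting matrices}

In this section we recall two elementary propositions, with proofs.
For $n \geq 1$, let $C_n$ be the variety of pairs $(A,B)$ of commuting
$n \times n$ matrices. Part (a) below is the theorem of Motzkin and Taussky
\cite{MT}, with the argument found in \cite{Gu}. Part (b) is the easy part
of what is known about nilpotent pairs \cite{Bar,Bas}.

\begin{prop}\label{count}
{\rm (a)} The variety $C_n$ is irreducible of dimension $n^2+n$.

{\rm (b)} The pairs of nilpotent matrices in $C_n$ form a subset of dimension
at most $n^2-1$.
\end{prop}

\begin{proof}
(a) Call $A$ {\it cyclic} if $k^n$ is a cyclic $k[A]$-module. This is an open
condition, and the centralizer of a cyclic $A$ has basis $I,A,\dots,A^{n-1}$.
Hence the pairs in $C_n$ with $A$ cyclic form an irreducible set of dimension
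$n^2+n$. To see that it is dense, take any $(A,B) \in C_n$. Adding scalars to
the Jordan blocks of $B$ so that no two blocks share an eigenvalue gives a
cyclic matrix $A'$ commuting with $B$. The pair $((1-t)A+tA',B)$ lies in
$C_n$, and its first entry is cyclic for all but finitely many $t$.

(b) There are finitely many conjugacy classes of nilpotent matrices $A$.
If the centralizer of $A$ has dimension $z$, then the class of $A$ has
dimension $n^2-z$. The centralizer is a vector space containing $I$, so its
nilpotent elements form a proper closed subset. Each class therefore
contributes a set of pairs of dimension at most $(n^2-z)+(z-1)$.
\end{proof}

\begin{prop}\label{three}
If every stalk of $K$ has length at most $3$, then $K$ is planar.
\end{prop}

\begin{proof}
View the maximal ideal $\mathfrak n$ of $\cO_{\mathbb P^N,p}/\ann K_p$ as a
subspace of $\End_k(K_p)$. In a basis adapted to a composition series, it
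consists of commuting strictly upper triangular matrices. The strictly upper
triangular matrices of size at most $2$ span at most a line. Those of size
$3$ span a space of dimension $3$, but do not all commute.
Hence $\dim_k \mathfrak n \leq 2$.
\end{proof}

\section{Detaching planar embedded points}

In this section we prove Theorem \ref{planar}, and with it Theorem \ref{main}.
Fix a local complete intersection $X \subset \mathbb P^N$ of codimension two.

Let $Q_n$ be the Quot scheme of length $n$ quotients of $\I_X$ \cite{G}.
Let $Q_n^\circ$ be the open set of quotients supported at $n$ distinct points
outside $X$, and let $D_n$ be its closure. A flat family of quotients
$\I_{X \times T} \to \mathcal K$ has as kernel the ideal of a subscheme
$\mathcal Y \subset \mathbb P^N \times T$, which is flat over $T$ because
$\cO_{\mathcal Y}$ is an extension of $\cO_{X \times T}$ by $\mathcal K$.
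Every point of $D_n$ lies on an irreducible curve meeting $Q_n^\circ$, so
{\it the quotients in $D_n$ are detachable}. We first check that membership
in $D_n$ can be proved one point of the support at a time.

\begin{prop}\label{sum}
If $\varphi':\I_X \to K'$ in $D_a$ and $\varphi'':\I_X \to K''$ in $D_b$ have
disjoint supports, then $(\varphi',\varphi''):\I_X \to K' \oplus K''$ lies
in $D_{a+b}$.
\end{prop}

\begin{proof}
The pairs with disjoint supports form an open set $V \subset Q_a \times Q_b$,
on which direct sum defines a morphism to $Q_{a+b}$. It maps
$V \cap (Q_a^\circ \times Q_b^\circ)$ into $Q_{a+b}^\circ$, so by continuity
it maps $V \cap (D_a \times D_b)$ into $D_{a+b}$.
\end{proof}

Now let $\mathbb A^N \subset \mathbb P^N$ be an affine chart with coordinate
ring $R=k[x_1,\dots,x_N]$. For an $N$-tuple $w$ of commuting $n \times n$
matrices, write $K_w$ for the $R$-module $k^n$ on which $h \in R$ acts as the
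matrix $h(w)$. Its support is the set of joint eigenvalues of $w$. The next
proposition says that it costs at most $n$ conditions to carry $\varphi$
along when $w$ moves.

\begin{prop}\label{carry}
Let $M$ be an irreducible variety of $N$-tuples of commuting $n \times n$
matrices. Let $w_0 \in M$ with $K_{w_0}$ supported at one point $p$, and let
$\varphi:\I_X \to K_{w_0}$ be a surjection. Then there are an irreducible
locally closed set $W \subset M$ through $w_0$, of codimension at most $n$,
and a morphism
\[
W \to Q_n, \qquad w \mapsto (\varphi_w:\I_X \to K_w),
\]
with $\varphi_{w_0}=\varphi$. If $p \notin X$, we may take $W$ open in $M$,
with $K_w$ supported outside $X$ for all $w \in W$.
\end{prop}

\begin{proof}
Choose $f,g,s \in R$ with $s(p) \neq 0$ such that on $U=\{s \neq 0\}$ we have
the Koszul presentation
\begin{equation}\label{koszul}
\cO_U \xrightarrow{(g,-f)} \cO_U^2 \xrightarrow{(f,g)} \I_X|_U \to 0.
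\end{equation}
If $p \notin X$, take $U$ disjoint from $X$ and $(f,g)=(1,0)$.
Put $u=\varphi(f)$ and $v=\varphi(g)$; these are fixed vectors in $k^n$.
The conditions that $s(w)$ be invertible and that $u,v$ generate $K_w$ define
an open neighborhood of $w_0$ in $M$. In this neighborhood consider the
locus where
\begin{equation}\label{relation}
g(w)\,u=f(w)\,v.
\end{equation}
It contains $w_0$, and we let $W$ be an irreducible component through $w_0$.
Since (\ref{relation}) consists of $n$ scalar equations, $W$ has codimension
at most $n$ by Krull's theorem. If $p \notin X$, then $g=0$ and $v=0$, so the
equations are vacuous and $W$ is open.

Letting $h \in R$ act as $h(w)$ makes $\cO_W^n$ into a coherent sheaf
$\mathcal K$ on $U \times W$, flat over $W$ with fibres $K_w$. Its support is
finite over $W$, hence closed in $\mathbb P^N \times W$, so we may extend
$\mathcal K$ by zero. By (\ref{koszul}) and (\ref{relation}), the rule
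$f \mapsto u$, $g \mapsto v$ defines a map $\I_{X \times W} \to \mathcal K$.
It is surjective because $u,v$ generate every fibre, and it gives the required
morphism to $Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
We show by induction on $n$ that every planar quotient $\varphi:\I_X \to K$
of length $n$ lies in $D_n$, the case $n=0$ being trivial. If the support of
$K$ has more than one point, this follows from the induction hypothesis and
Proposition \ref{sum}.

So let $K$ be supported at one point $p$, the origin of $\mathbb A^N$.
By planarity, two of the coordinates, say $x_1$ and $x_2$, generate the
Artinian local algebra $R/\ann K$. After subtracting polynomials in $x_1,x_2$
from the other coordinates, we may assume that $x_3,\dots,x_N$ annihilate $K$.
A choice of basis then identifies $K$ with $K_{w_0}$ for a point $w_0$ of
\[
M=\{(A,B,c_3I,\dots,c_NI) : (A,B) \in C_n,\ c_i \in k\}
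\cong C_n \times \mathbb A^{N-2}.
\]
By Proposition \ref{count}(a), $M$ is irreducible of dimension $n^2+n+N-2$.
For every $w \in M$ the module $K_w$ is planar, being annihilated by
$x_3-c_3,\dots,x_N-c_N$. Take $W \subset M$ as in Proposition \ref{carry}.
Since $W$ is irreducible and $D_n$ is closed, it suffices to show that
$\varphi_w \in D_n$ for general $w \in W$.

If $p \notin X$, then $W$ is open in $M$. For general $w \in W$ the matrix $A$
has $n$ distinct eigenvalues and $K_w$ is supported outside $X$, so
$\varphi_w \in Q_n^\circ$.

If $p \in X$, we count dimensions. We have
\[
\dim W \geq \dim M-n=n^2+N-2.
\]
On the other hand, if $K_w$ is supported at a single point
$q=(q_1,\dots,q_N)$ of $X$, then $w$ is determined by $q$ and the commuting
nilpotent pair $(A-q_1I,B-q_2I)$. By Proposition \ref{count}(b), such $w$
form a set of dimension at most
\[
(n^2-1)+\dim X=n^2+N-3.
\]
Hence for general $w \in W$, the support of $K_w$ either has more than one
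point or is a single point outside $X$. Both cases have already been settled
for planar quotients of length $n$, so $\varphi_w \in D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{three}, the sheaf $K$ is planar, so Theorem \ref{planar}
applies.
\end{proof}

\section{Applications to Hilbert schemes}

In this section we take $N=3$ and repeat the count with a larger variety $M$.
We use the following result of Ngo and \v Sivic
\cite[Proposition 1 and Section 5]{NS}, valid in every characteristic:
{\it for $n \leq 6$, the variety of triples of commuting nilpotent
$n \times n$ matrices is irreducible of dimension $n^2+n-2$, and the triples
with cyclic first entry are dense in it.}

\begin{proof}[Proof of Theorem \ref{six}]
By Proposition \ref{sum}, it is enough to show that every quotient
$\varphi:\I_X \to K$ of length $n \leq 6$ lies in $D_n$. As before, induction
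on $n$ settles the quotients supported at more than one point, so let $K$ be
supported at the origin $p \in \mathbb A^3$.

Let $M$ be the closure of the set of commuting triples with cyclic first
entry. The other two entries of such a triple are uniquely polynomials of
degree less than $n$ in the first, so $M$ is irreducible of dimension
$n^2+2n$. By the result just quoted, $M$ contains all commuting nilpotent
triples. Thus $K \cong K_{w_0}$ for some $w_0 \in M$, and Proposition
\ref{carry} gives $W \subset M$ with $\dim W \geq n^2+n$.

If $p \notin X$, then $W$ is open and $\varphi_w \in Q_n^\circ$ for general
$w \in W$, so $\varphi \in D_n$. If $p \in X$, note that the $w$ with $K_w$
supported at a single point of the curve $X$ form a set of dimension at most
$(n^2+n-2)+1<\dim W$. The general $\varphi_w$ therefore falls under one of the
previous cases, and again $\varphi \in D_n$.
\end{proof}

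Chen and Nollet deduce the next statement, with $3$ in place of $6$, from
Theorem \ref{main} \cite[Theorem 4.2]{CN}. Their deduction carries over
unchanged.

\begin{cor}
If $d \geq 3$, $g>\binom{d-2}{2}$ and $0 \leq \binom{d-1}{2}-g \leq 6$, then
$\Hilb^{dz+1-g}(\mathbb P^3)$ is irreducible.
\end{cor}

\begin{proof}
Put $n=\binom{d-1}{2}-g$. The disjoint unions of a plane curve of degree $d$
with $n$ reduced points form an irreducible family in this Hilbert scheme, and
we claim that it is dense. Let $Y$ be any member of the Hilbert scheme.
Discarding its embedded and isolated points leaves a locally Cohen-Macaulay
curve $X$ of degree $d$ and arithmetic genus at least $g$. A locally
Cohen-Macaulay curve of degree $d \geq 3$ that lies in no plane has genus at
most $\binom{d-2}{2}$ \cite{H}. So $X$ is a plane curve, in particular a
complete intersection, and $\I_X/\I_Y$ has length $n \leq 6$.
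Theorem \ref{six} proves the claim.
\end{proof}

\end{document}
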